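\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}
\title{Kuga--Satake constructions in log symplectic geometry}
\author{Claude}
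\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cohomology of a projective manifold with an snc log symplectic form is of abelian type, that is, it lies in the tensor category of Hodge structures generated by abelian varieties. The same holds for every stratum of the polar divisor and for the weight-graded cohomology of its complement. Up to isogeny, the Mumford--Tate group of all of these is that of the first two cohomology groups of a single minimal stratum. No purity assumption on the form is needed. The proof extends the Looijenga--Lunts--Verbitsky algebra and the Kuga--Satake construction to log symplectic pairs. In pure weight 2 all strata have Tate cohomology, and in pure weight 1 their cohomology is generated by one abelian variety. This determines the Hodge structures which can occur on the central fiber of a good degeneration of irreducible holomorphic symplectic manifolds.
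\end{abstract}

\maketitle

\section{Introduction}

This paper asks which Hodge structures can appear in log symplectic geometry. We work with the following objects.

\begin{defn}
An {\em snc log symplectic pair} $(X,Y)$ consists of a connected smooth projective variety $X$ of dimension $2d>0$ and a simple normal crossings divisor $Y$, so that some $\sigma \in \HH^0(X,\Omega_X^2(\log Y))$ has $\sigma^d$ generating $\Omega^{2d}_X(\log Y)$ everywhere. Such a $\sigma$ is a {\em log symplectic form}. A {\em stratum} is a connected component of an intersection of components of $Y$; we count $X$ itself as a stratum. We write $U = X\setminus Y$.
\end{defn}

When $Y$ is empty and $X$ is an irreducible holomorphic symplectic (IHS) manifold, the answer is well known. By work of Looijenga--Lunts \cite{ll} and Verbitsky \cite{ver}, a large semisimple Lie algebra acts on $\HH^*(X;\QQ)$, and it contains the Hodge grading. As a result, $\HH^*(X;\QQ)$ and $\HH^2(X;\QQ)$ have the same Mumford--Tate algebra \cite{gklr}, and a version of the Kuga--Satake construction relates all of $\HH^*(X;\QQ)$ to the cohomology of a torus \cite{ksv}. These results rest on hyperk\"ahler metrics and Poincar\'e duality. When $Y$ is nonempty, no such metric is given, and the ring $\HH^*(U;\QQ)$ is usually not self-dual.

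The Hodge theory of log symplectic pairs was taken up by Harder \cite{har}. He says that $\sigma$ has {\em pure weight $w$} if its class lies in the summand $I^{2,w}$ of Deligne's splitting of $\HH^2(U;\CC)$. In pure weight 2 he proves that $\HH^*(U;\QQ)$ is Hodge--Tate and has the curious hard Lefschetz property. In pure weight 1 he obtains symmetries and vanishing ranges for its Hodge numbers. This leaves open what the Hodge structures are in pure weight 1, what happens if $\sigma$ is not of pure weight, and, in every weight, what the cohomology of $X$ and of the other strata looks like. Our main result addresses all three questions.

Recall that a rational Hodge structure is {\em of abelian type} if it belongs to the tensor category generated by the first cohomology groups of abelian varieties. This is a strong restriction. For instance, it fails for the third cohomology group of a very general quintic threefold.

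\begin{theorem}[Proposition \ref{prop:minimal}, Theorem \ref{thm:main}]\label{thm:intro-main}
Let $(X,Y)$ be an snc log symplectic pair and let $Z$ be a minimal stratum. Let $\mathscr{H}$ be the direct sum of $\Gr^W\HH^*(U;\QQ)$ and the groups $\HH^*(S;\QQ)$ for all strata $S$, including $S=X$.
\begin{enumerate}
\item A finite \'etale cover of $Z$ is a product of an abelian variety and IHS manifolds.
\item The map of Mumford--Tate groups $\MT(\mathscr{H}) \rightarrow \MT(\HH^1(Z;\QQ)\oplus \HH^2(Z;\QQ))$ is an isogeny.
\item The Hodge structure $\mathscr{H}$ is of abelian type.
\end{enumerate}
\end{theorem}

The isogeny need not be an isomorphism, even when $Y$ is empty (Example \ref{ex:kummer}). It is an isomorphism in pure weights 1 and 2, where the statement becomes quite concrete.

\begin{theorem}[Theorem \ref{thm:wt2}, Theorem \ref{thm:wt1}]\label{thm:intro-pure}
Let $(X,Y)$ be an snc log symplectic pair with log symplectic form $\sigma$.
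\begin{enumerate}
\item The form $\sigma$ has pure weight $2$ if and only if $Z$ is a point. In this case $h^{p,q}(S) = 0$ for all strata $S$ and all $p\neq q$. In particular, $X$ has no odd rational cohomology.
\item If $\sigma$ has pure weight $1$, then $Z$ is an abelian variety of dimension $d$, and $\mathscr{H}$ lies in the tensor category generated by $\HH^1(Z;\QQ)$.
\end{enumerate}
In both cases the mixed Hodge structure $\HH^*(U;\QQ)$, with all of its extension data, lies in the tensor category generated by $\HH^2(U;\QQ)$.
\end{theorem}

Harder shows that the components of a good degeneration of IHS manifolds are log symplectic of pure weight. We therefore obtain, in all dimensions, the Hodge theoretic counterpart of Kulikov's theorem \cite{kul} that the components of a degenerate K3 surface are rational in type III, and rational or elliptic ruled in type II.

\begin{corollary}[Theorem \ref{thm:degen}]
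Consider a good projective degeneration of IHS manifolds. In type III, every stratum of the central fiber has Tate cohomology. In type II, there is an elliptic curve $E$ so that the cohomology of every stratum lies in the tensor category generated by $\HH^1(E;\QQ)$.
\end{corollary}

The abelian varieties in Theorem \ref{thm:intro-main} are constructed from the following logarithmic version of the Looijenga--Lunts--Verbitsky algebra.

\begin{theorem}[Theorem \ref{thm:llv}, Proposition \ref{prop:second}]\label{thm:intro-llv}
For any snc log symplectic pair there is a semisimple rational Lie algebra
\[
\fg = \fg_{-2}\oplus\fg_0\oplus\fg_2 \subseteq \End(\Gr^W\HH^*(U;\QQ)),
\]
graded by cohomological degree, so that $\fg_2$ consists of cup product operators, $\fg_0$ consists of sums of derivations and scalars, and $\fg_{0,\CC}$ contains the operator acting by $p-d$ on classes of type $(p,q)$.
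\end{theorem}

There are three steps in the argument. First, the Hodge filtration on $\HH^*(U;\CC)$ can be recovered from multiplication by $\sigma$ \cite[Proposition 2.7]{har}. Together with a trace computation, this shows that only a finite part of the Mumford--Tate group acts trivially on the Hodge structure generated by $\sigma$. Second, the dual Lefschetz operator of $\sigma$ is contraction with a bivector, as in Fujiki's work on the compact case \cite{fuj}, and is thus a differential operator of order two in the sense of Koszul \cite{kos}. We find $\fg$ inside a Levi factor of a Lie algebra of differential operators, so no metric is needed. Third, each stratum carries a torus bundle which is again log symplectic, and this lets us pass from open varieties to the strata themselves.

The use of Lie algebras with three graded pieces goes back to \cite{ll}, and our choice of representations follows Satake \cite{sat} and Deligne \cite{del-sh}. In pure weight 1 the algebra $\mathfrak{sl}_3$ appears; it was found in a related setting, for Lagrangian fibrations, by Schnell \cite{sch}. For limit mixed Hodge structures of IHS manifolds, rather than the strata of the central fiber, see \cite{sold,hm}.

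\begin{remark}
All of our results concern Hodge structures. We do not prove that the corresponding motives are abelian, and in particular we do not prove that the cohomology of $X$ is spanned by algebraic cycles in pure weight 2.
\end{remark}

\subsubsection*{Organization}

Section \ref{sect:formal} is algebraic. It contains the isogeny theorem (Theorem \ref{thm:isogeny}), the construction of $\fg$ (Theorem \ref{thm:llv}), and the Kuga--Satake construction (Theorem \ref{thm:ks}). In Section \ref{sect:pairs} we apply these results to log symplectic pairs and their strata. Section \ref{sect:examples} gives examples which show that the hypotheses are needed, and Section \ref{sect:degen} treats degenerations.

\subsubsection*{Conventions}

Varieties are complex, and cohomology has rational coefficients unless stated otherwise. Mixed Hodge structures are rational and graded-polarizable. By a {\em Hodge structure} we mean a finite direct sum of polarizable pure Hodge structures, and we call it {\em Tate} if it is a sum of copies of various $\QQ(m)$. On the complexification of a Hodge structure, $P$ and $Q$ denote the operators which multiply classes of type $(p,q)$ by $p$ and $q$ respectively. An $\mathfrak{sl}_2$-triple $(e,h,f)$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$.

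\section{Mumford--Tate groups of symplectic Hodge rings}\label{sect:formal}

The results of this section will be applied to several cohomology rings attached to a single pair, so we prove them abstractly.

\subsection{Mumford--Tate groups}

For a mixed Hodge structure $H$, let $\langle H\rangle$ be the category generated by $H$ and $\QQ(1)$ under sums, tensor products, duals and subquotients. Its Tannaka group is the Mumford--Tate group $\MT(H)$. Let $t$ denote the character of $\MT(H)$ on $\QQ(-1)$, and also its derivative. We use the following standard facts; see \cite{andre,dmos,milne}.

\begin{proposition}\label{prop:mt}
Let $H$ be a mixed Hodge structure, $G = \MT(H)$ and $\mathfrak{m} = \Lie G$.
\begin{enumerate}
\item The group $G$ is connected, and $\mathfrak{m}$ is a mixed Hodge substructure of $\End(H\oplus\QQ(1))$ of weights $\leq 0$. The unipotent radical of $G$ has Lie algebra $W_{-1}\mathfrak{m}$, and the reductive quotient is $\MT(\Gr^WH)$.
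\item If $H$ is a Hodge structure, then $\mathfrak{m}_\CC$ is spanned by the conjugates of $P$ under $\Aut(\CC)$ and $G(\CC)$.
\item A Hodge structure with commutative Mumford--Tate group is of abelian type. So is a Hodge structure all of whose types $(p,q)$ have $p,q\in\{0,1\}$.
\end{enumerate}
\end{proposition}

\subsection{The isogeny theorem}

The following definition keeps only the part of \cite[Definition 2.4]{har} which we need at first.

\begin{defn}
Let $V$ be a mixed Hodge structure and let $\sigma\in F^2V_\CC$. A {\em Lefschetz module} over $(V,\sigma)$ is a mixed Hodge structure $M$ with a morphism $V\otimes M\rightarrow M$, written $v\otimes m\mapsto L_vm$, so that for some integer $d$ the maps
\[
L_\sigma^j : \Gr_F^{d-j}M_\CC\longrightarrow \Gr_F^{d+j}M_\CC
\]
are isomorphisms for all $j\geq 0$.
\end{defn}

\begin{theorem}\label{thm:isogeny}
If $M$ is a Lefschetz module over $(V,\sigma)$, then the kernel of the surjection $\MT(M\oplus V)\rightarrow \MT(V)$ is finite and central.
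\end{theorem}

\begin{proof}
Let $G = \MT(M\oplus V)$, let $N$ be the kernel, and let $\mathfrak{n}\subseteq\mathfrak{m}$ be their Lie algebras. The group $N$ acts faithfully on $M$ and commutes with every $L_v$. Since $N$ is normal, $\mathfrak{n}$ is a mixed Hodge substructure of $\End(M)$.

The Lefschetz property says that $F$ is the monodromy filtration of the nilpotent operator $L_\sigma$, up to reindexing. Explicitly,
\[
F^{d+j}M_\CC = \sum_{a,b\geq 0,\ a-b\geq j}\mathrm{im}(L_\sigma^a)\cap\ker(L_\sigma^{b+1}).
\]
Any endomorphism commuting with $L_\sigma$ therefore preserves $F$, so $\mathfrak{n}_\CC = F^0\mathfrak{n}_\CC$. Thus every type $(p,q)$ in $\Gr^W\mathfrak{n}$ has $p\geq0$, and so $q\geq 0$ by Hodge symmetry. On the other hand $p+q\leq0$ by Proposition \ref{prop:mt}(1). Hence $\mathfrak{n}$ is pure of type $(0,0)$. It follows that $G$ acts trivially on $\mathfrak{n}$ and that $\mathfrak{n}\cap W_{-1}\mathfrak{m}=0$. The identity component $N^\circ$ is then isogenous to a connected central subgroup of a reductive group, so it is a torus.

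Fix $x\in\mathfrak{n}$ and consider the rational linear form
\[
\psi(y) = \mathrm{tr}(xy\mid M) - d\cdot \mathrm{tr}(x\mid M)\, t(y), \qquad y\in\mathfrak{m}.
\]
It is $G$-invariant and vanishes on $W_{-1}\mathfrak{m}$, so it descends to the Lie algebra of $\MT(\Gr^W(M\oplus V))$. Because $x$ commutes with $L_\sigma$, it has the same trace on $\Gr_F^{d-j}M_\CC$ and on $\Gr_F^{d+j}M_\CC$. Since $t(P)=1$, we get
\[
\psi(P) = \sum_p (p-d)\,\mathrm{tr}(x\mid \Gr_F^pM_\CC) = 0.
\]
Being rational and invariant, $\psi$ vanishes on all conjugates of $P$. By Proposition \ref{prop:mt}(2), $\psi=0$. As $t$ vanishes on $\mathfrak{n}$, we conclude that $\mathrm{tr}(xy\mid M)=0$ for all $x,y\in\mathfrak{n}$. But the trace form of a faithful representation of a torus is positive definite on its cocharacter lattice. Therefore $\mathfrak{n}=0$. Finally, a finite normal subgroup of a connected group is central.
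\end{proof}

\subsection{A Lie algebra of differential operators}

For the rest of this section, $M = \oplus_{i\geq 0} M^i$ is a finite dimensional graded-commutative $\QQ$-algebra with $M^0=\QQ$. We assume that each $M^i$ is a Hodge structure and that multiplication is a morphism of Hodge structures. The weights of $M^i$ need not be equal to $i$. We write $L_a$ for multiplication by $a$.

An operator on $M$ has {\em order $\leq 0$} if it is a multiplication operator, and {\em order $\leq m$} if its graded commutator with every $L_a$ has order $\leq m-1$. Only zero has negative order. An operator of order $\leq1$ is the sum of a derivation and a multiplication operator. The commutator of operators of orders $\leq m$ and $\leq m'$ has order $\leq m+m'-1$.

\begin{defn}
A class $\sigma\in M^2_\CC$ is a {\em symplectic element of order two} if there is an integer $d>0$ and an operator $\Lambda_\sigma$ on $M_\CC$, of degree $-2$ and order $\leq2$, so that $(L_\sigma, P-d,\Lambda_\sigma)$ is an $\mathfrak{sl}_2$-triple.
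\end{defn}

Note that $P\sigma=2\sigma$, and that $\Lambda_\sigma$ is determined by the other two members of the triple. We set $h = P-d$.

\begin{theorem}\label{thm:llv}
Let $\sigma$ be a symplectic element of order two, and let $V\subseteq M^2$ be a Hodge substructure with $\sigma\in V_\CC$. Then there is a semisimple Lie subalgebra $\fg\subseteq\End(M)$ with the following properties.
\begin{enumerate}
\item We have $\fg=\fg_{-2}\oplus\fg_0\oplus\fg_2$, where $\fg_{2j}$ consists of operators of degree $2j$ and order $\leq 1-j$.
\item The subspace $\fg$ is a Hodge substructure of $\End(M)$, and it belongs to $\langle V\rangle$.
\item There is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg_\CC$ with $h=P-d$, $e\in\fg_{2,\CC}$ and $f\in\fg_{-2,\CC}$. Every simple factor of $\fg_\CC$ has a nonzero part in degree $2$.
\end{enumerate}
If $\sigma$ has type $(2,w)$, we may also arrange that $\fg_2$ is pure of weight $2+w$.
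\end{theorem}

\begin{proof}
The reductive group $G=\MT(M)$ acts on $M$ by graded algebra automorphisms. Since $M$ is a Lefschetz module over $(V,\sigma)$, the kernel $N$ of $G\rightarrow\MT(V)$ is central by Theorem \ref{thm:isogeny}. Thus $N$ commutes with $L_\sigma$ and $h$, and hence with $\Lambda_\sigma$.

Let $\mathfrak{d}_{2j}$ be the space of operators on $M$ which have degree $2j$, have order $\leq 1-j$, and commute with $N$. If $\sigma$ has type $(2,w)$, we require in addition that they have weight $(2+w)j$; in this case $\Lambda_\sigma$ has weight $-(2+w)$ by uniqueness. By the rule for the order of a commutator, $\mathfrak{d}=\oplus_j\mathfrak{d}_{2j}$ is a graded Lie algebra. It vanishes in degrees greater than 2, it is a representation of $G/N=\MT(V)$, and $\mathfrak{d}_\CC$ contains $(L_\sigma,h,\Lambda_\sigma)$.

Let $\mathfrak{r}$ be the radical of $\mathfrak{d}$. By a theorem of Mostow \cite{mos}, a completely reducible group of automorphisms of a Lie algebra in characteristic zero preserves some Levi subalgebra. We apply this to $G\times\Gm$, where $\Gm$ acts through the grading, and obtain a graded, $G$-stable, rational Levi subalgebra $\mathfrak{l}$. The Killing form pairs $\mathfrak{l}_{2j}$ with $\mathfrak{l}_{-2j}$, so $\mathfrak{l}=\mathfrak{l}_{-2}\oplus\mathfrak{l}_0\oplus\mathfrak{l}_2$. The projection $\pi:\mathfrak{d}\rightarrow\mathfrak{l}$ along $\mathfrak{r}$ is a homomorphism of graded Lie algebras.

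We claim that $\pi(h)=h$. Put $n=h-\pi(h)\in\mathfrak{r}_\CC$. Since $\mathfrak{l}$ is $G$-stable, $\ad h=\ad P$ preserves $\mathfrak{l}_\CC$. So $[n,\mathfrak{l}_\CC]\subseteq\mathfrak{l}_\CC\cap\mathfrak{r}_\CC=0$, and in particular $h$ commutes with $\pi(h)$. Both are semisimple operators on $M_\CC$, as they are middle elements of $\mathfrak{sl}_2$-triples. Thus $n$ is semisimple. Both are also commutators, so $n\in\mathfrak{r}_\CC\cap[\mathfrak{d}_\CC,\mathfrak{d}_\CC]$. This ideal acts nilpotently in every finite dimensional representation \cite[Ch.~I, \S5.3]{bou}. Hence $n=0$.

Set $e=\pi(L_\sigma)$ and $f=\pi(\Lambda_\sigma)$, and let $\fg$ be the smallest rational ideal of $\mathfrak{l}$ with $h\in\fg_\CC$. It is stable under the connected group $G\times\Gm$, which gives (1) and (2). Its complexification contains $e=\frac12[h,e]$ and $f=-\frac12[h,f]$. By minimality, some $\Aut(\CC)$-conjugate of $h$ has nonzero projection to any given simple factor of $\fg_\CC$. The same is then true of the corresponding conjugate of $e$. This proves (3).
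\end{proof}

\subsection{The Kuga--Satake construction}\label{sect:ks}

Fix $\fg$ as in Theorem \ref{thm:llv}. We will need the classification of simple complex Lie algebras $\fs=\fs_{-2}\oplus\fs_0\oplus\fs_2$ with $\fs_2\neq0$, which is the same as that of irreducible Hermitian symmetric domains \cite{sat}. It is recalled in Table \ref{table:herm}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$\fs$ & $[\fs_0,\fs_0]$ & $\fs_2$ & $R$\\ \hline
$\mathfrak{sl}_{a+b}$ & $\mathfrak{sl}_a\times\mathfrak{sl}_b$ & $a\times b$ matrices & standard $\oplus$ dual\\
$\mathfrak{sp}_{2a}$ & $\mathfrak{sl}_a$ & symmetric $a\times a$ matrices & standard\\
$\mathfrak{so}_{2a}$ & $\mathfrak{sl}_a$ & alternating $a\times a$ matrices & standard\\
$\mathfrak{so}_{a+2}$ & $\mathfrak{so}_a$ & $\CC^a$ & full spin representation\\
$\mathfrak{e}_6$ & $\mathfrak{so}_{10}$ & half-spin, $\CC^{16}$ & \\
$\mathfrak{e}_7$ & $\mathfrak{e}_6$ & $\CC^{27}$ &
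\end{tabular}
\medskip
\caption{Simple Lie algebras with three graded pieces.}\label{table:herm}
\end{table}

In the four classical cases, the representation $R$ of $\fs$ has two graded pieces $R^-\oplus R^+$, with $\fs_2R^-\subseteq R^+$ and $\fs_2R^+=0$. The simply connected group with Lie algebra $[\fs_0,\fs_0]$ acts faithfully on $R^+$. In the two exceptional cases it acts faithfully on $\fs_2$.

Let $\mathscr{G}$ be the simply connected group over $\QQ$ with Lie algebra $\fg$, and let $\mathscr{G}_0$ be the Levi subgroup with Lie algebra $\fg_0$. We let $\mathscr{G}_0\times\Gm$ act on $M$, with $z\in\Gm$ acting by $z^d$, and on $\QQ(-1)$ through the second projection $t$. The triple $(e,h,f)$ integrates to a homomorphism $\mathrm{SL}_2\rightarrow\mathscr{G}_\CC$, so $(h,1)$ is the derivative of a cocharacter $\mu$ of $(\mathscr{G}_0\times\Gm)_\CC$. It commutes with its complex conjugate $\overline{\mu}$. The product $\mu\overline{\mu}$ has derivative $(P+Q-2d,2)$, so it is defined over $\QQ$.

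Let $\widetilde{G}$ be the smallest rational subgroup of $\mathscr{G}_0\times\Gm$ through which $\mu$ factors. The pair $(\mu,\overline\mu)$ gives a Hodge decomposition on every rational representation of $\widetilde{G}$, and on $M$ and $\fg$ we recover the given ones. Since $\mathscr{G}$ acts on $M$ with finite kernel, $\widetilde{G}\rightarrow\MT(M)$ is an isogeny. Polarizability amounts to the Weil operator inducing a Cartan involution of the kernel of $t$ \cite[\S2]{del-k3}, and this condition is invariant under isogeny. Thus every rational representation of $\widetilde{G}$ is a Hodge structure in our sense.

\begin{theorem}\label{thm:ks}
In the situation of Theorem \ref{thm:llv}, if $V$ is of abelian type then so is $M$.
\end{theorem}

\begin{proof}
Let $K$ be the intersection of the kernels of all representations of $\widetilde{G}$ which are of abelian type. Finitely many of them have common kernel $K$, and their sum generates all representations of $\widetilde{G}/K$. So it is enough to show that $K$ is trivial.

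Representations of the abelianization of $\mathscr{G}_0\times\Gm$ are of abelian type by Proposition \ref{prop:mt}(3). Hence $K$ lies in the derived group of $\mathscr{G}_0$. Over $\CC$ this is the product, over the simple factors $\fs$ of $\fg_\CC$, of the simply connected groups with Lie algebras $[\fs_0,\fs_0]$. We check that $K$ has trivial projection to each factor.

Suppose that $\fs$ is exceptional. The Hodge structure $\fg$ lies in $\langle V\rangle$, so it is of abelian type. Thus $K$ acts trivially on $\fs_2$, as required.

Suppose that $\fs$ is classical. The representation $R^+$ of $\mathscr{G}_0$ is defined over a number field. By restriction of scalars we obtain a rational representation $B$ so that $B_\CC$ is a direct sum of Galois conjugates of $R^+$, including $R^+$ itself. Each conjugate is the upper piece of a representation of $\fg_\CC$ with two graded pieces. On such a representation $e^2=0$, and the upper piece lies in $\ker e$, so $h$ acts on it with eigenvalues 0 and 1. Therefore all types $(p,q)$ of $B$ have $p\in\{0,1\}$, and by symmetry $q\in\{0,1\}$. By Proposition \ref{prop:mt}(3), $B$ is of abelian type. Thus $K$ acts trivially on $R^+$, which completes the proof.
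\end{proof}

\begin{remark}
For the algebra $\mathfrak{so}_{b_2+2}$ of an IHS manifold, $B$ is a sum of spin representations of $\mathfrak{so}_{b_2}$, and we recover the usual Kuga--Satake construction. In general $B$ may have weights 0, 1 and 2, like the weight-graded cohomology of a 1-motive.
\end{remark}

\subsection{Symplectic elements of pure weight 1}

In pure weight 1 the isogeny of Theorem \ref{thm:isogeny} disappears.

\begin{theorem}\label{thm:formal-wt1}
In the situation of Theorem \ref{thm:llv}, assume that $\sigma$ has type $(2,1)$ and that all types $(p,q)$ in $M^2$ have $p,q\leq2$. Choose $\fg$ with $\fg_2$ pure of weight $3$. Then every simple factor of $\fg_\CC$ is isomorphic to some $\mathfrak{sl}_{3a}$ or to $\mathfrak{e}_6$, and $M$ belongs to $\langle V\rangle$.
\end{theorem}

\begin{proof}
The only types in $\fg_2$ are $(2,1)$ and $(1,2)$. Let $\fs$ be a simple factor of $\fg_\CC$, and let $(e',h',f')$ be the projection to $\fs$ of any $\Aut(\CC)$-conjugate of $(e,h,f)$. The eigenvalues of $\ad h'$ on $\fs_2$ lie in $\{1,2\}$. Since they are positive, $\ad e':\fs_0\rightarrow\fs_2$ is surjective, so $e'$ lies in the open orbit of $\mathscr{G}_0(\CC)$ on $\fs_2$. The eigenspace for the eigenvalue 2 is $(\ad e')^2\fs_{-2}$, so its dimension is the same for all conjugates. We apply this to $h$ and $\overline{h}$, whose sum acts on $\fs_2$ by 3, and find that
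\[
2\dim\, (\ad e')^2\fs_{-2} = \dim\fs_2.
\]

We now go through Table \ref{table:herm}, with $e'$ in the open orbit. For $a\times b$ matrices with $a\leq b$, the space $(\ad e')^2\fs_{-2}$ has dimension $a^2$, so $b=2a$. For alternating matrices of odd size $2a+1$ it has dimension $a(2a-1)$, which is never half of $a(2a+1)$. For $\mathfrak{e}_6$ it has dimension 8. In all other cases it is the whole of $\fs_2$. This proves the first claim.

The simply connected group of $\fs$ has a faithful irreducible representation $R_\fs$, of dimension $3a$ or 27. It has a graded piece $R_\fs'$ on which every $h'$ acts by the same integer $c$. For $\mathfrak{sl}_{3a}$ we take the piece of dimension $a$, where $c=\pm1$ because $e'$ has rank $a$. For $\mathfrak{e}_6$ we take the piece of dimension 1, on which $\fs_0$ acts by a fixed multiple of its trace on $\fs_2$. By Proposition \ref{prop:mt}(2), the group $\widetilde{G}$ acts on $R'_\fs$ by the character $t^c$.

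Suppose that $g\in\widetilde{G}(\CC)$ acts trivially on $\fg$ and on $\QQ(1)$. Then $g$ is a central element of $\mathscr{G}(\CC)$, so it acts on each $R_\fs$ by a scalar. This scalar is $t(g)^c=1$, and hence $g=1$. It follows that $M$ belongs to $\langle\fg\rangle$, which is contained in $\langle V\rangle$.
\end{proof}

\section{Log symplectic pairs and their strata}\label{sect:pairs}

In this section $(X,Y)$ is an snc log symplectic pair of dimension $2d$. We denote the components of $Y$ by $Y_i$, write $Y_I=\cap_{i\in I}Y_i$, and set
\[
M(U) = \Gr^W\HH^*(U;\QQ).
\]

\subsection{The cohomology ring of the open part}

Deligne's splitting is functorial and compatible with tensor products \cite[Chapter 3]{ps}, and the logarithmic Hodge to de Rham spectral sequence degenerates \cite{del-ii}. We therefore have isomorphisms of graded algebras
\begin{equation}\label{eq:iso}
M(U)_\CC\cong\HH^*(U;\CC)\cong\bigoplus_{p,j}\HH^j(X,\Omega_X^p(\log Y)),
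\end{equation}
under which $P$ acts on the right by the form degree $p$. In particular, logarithmic 2-forms are identified with the classes $\tau\in M(U)^2_\CC$ for which $P\tau=2\tau$.

\begin{proposition}\label{prop:second}
Every log symplectic form $\sigma$ is a symplectic element of order two in $M(U)$. Moreover, the mixed Hodge structure $\HH^*(U)$ is a Lefschetz module over $(\HH^2(U),\sigma)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be contraction with the bivector inverse to $\sigma$. It is an $\mathscr{O}_X$-linear operator on $\oplus_p\Omega_X^p(\log Y)$. With the appropriate sign, $(\sigma\wedge(-),p-d,\Lambda)$ is the usual $\mathfrak{sl}_2$-triple on the exterior algebra of a symplectic vector bundle. Locally $\Lambda$ is a sum of products of two derivations, so it has order $\leq2$. This condition is the vanishing of a map of sheaves from the third tensor power of $\oplus_p\Omega_X^p(\log Y)$, built from $\Lambda$, permutations and wedge products. It is therefore inherited by the right hand side of (\ref{eq:iso}), as are the relations of the triple. This proves the first claim. The second follows from the representation theory of $\mathfrak{sl}_2$; it is also \cite[Theorem 3.12]{har}.
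\end{proof}

Theorem \ref{thm:isogeny} now gives a statement about the full mixed Hodge structure.

\begin{corollary}\label{cor:mixed}
The map $\MT(\HH^*(U))\rightarrow\MT(\HH^2(U))$ is an isogeny.
\end{corollary}

\subsection{Minimal strata}

Since $K_X+Y$ is trivial, any two minimal strata are birational, by a theorem of Koll\'ar \cite[Theorem 4.40]{kol}. So they have a common codimension $k$, and the category
\[
\mathscr{C}=\langle\HH^1(Z)\oplus\HH^2(Z)\rangle
\]
does not depend on the minimal stratum $Z$. Fix $Z$, and label the components of $Y$ so that $Z\subseteq Y_1\cap\dots\cap Y_k$.

Recall that $M(U)$ is the cohomology of the first page $\oplus_I\HH^*(Y_I)(-|I|)$ of the weight spectral sequence \cite{del-ii}. This spectral sequence is multiplicative \cite{mor}. The product of classes on $Y_I$ and $Y_J$ is zero if $I$ meets $J$, and otherwise it is, up to sign, the product of their restrictions to $Y_{I\cup J}$. In degree two we have
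\[
\Gr^W_2=\HH^2(X)/\textstyle\sum_i\QQ[Y_i],\qquad \Gr^W_3\subseteq\bigoplus_i\HH^1(Y_i)(-1),\qquad\Gr^W_4\subseteq\bigoplus_{i<j}\HH^0(Y_i\cap Y_j)(-2).
\]
Keeping the indices $i,j\leq k$ and restricting to $Z$, we get a morphism of Hodge structures
\[
r:M(U)^2\longrightarrow\HH^2(Z)/\mathrm{NS}(Z)_\QQ\ \oplus\ \HH^1(Z)(-1)^{\oplus k}\ \oplus\ \QQ(-2)^{\oplus\binom{k}{2}}.
\]
If $\tau$ is a logarithmic 2-form, then $r(\tau)$ consists of a holomorphic 2-form $\tau_0$ on $Z$, holomorphic 1-forms $\eta_1,\dots,\eta_k$ on $Z$, and the double residues $b_{ij}\in\CC$ of $\tau$.

\begin{lemma}\label{lem:residue}
Let $\varepsilon_1,\dots,\varepsilon_k$ be variables of degree one. A logarithmic 2-form $\tau$ is log symplectic if and only if the coefficient of $\varepsilon_1\cdots\varepsilon_k$ in
\begin{equation}\label{eq:pf}
\Big(\tau_0+\sum_i\eta_i\varepsilon_i+\sum_{i<j}b_{ij}\varepsilon_i\varepsilon_j\Big)^d\in\HH^0(Z,\Omega_Z^\bullet)\otimes\textstyle\bigwedge(\varepsilon_1,\dots,\varepsilon_k)
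\end{equation}
is nonzero. In particular, this depends only on $r(\tau)$.
\end{lemma}

\begin{proof}
The line bundle $\Omega_X^{2d}(\log Y)$ is trivial, so $\tau$ is log symplectic if and only if the iterated residue of $\tau^d$ along $Z$ is nonzero. No $k+1$ components of $Y$ meet. Hence $\HH^{2d}(U)=W_{2d+k}$, and $\Gr^W_{2d+k}\HH^{2d}(U)$ is a subspace of $\oplus_{|I|=k}\HH^{2d-k}(Y_I)(-k)$. The iterated residue is the component on $Z$ of the image of $\tau^d$ in this subspace. By (\ref{eq:iso}) and multiplicativity, it may be computed on the first page of the spectral sequence. There it is the stated coefficient, with $\varepsilon_i$ standing for the logarithmic differential of an equation of $Y_i$.
\end{proof}

\begin{proposition}\label{prop:minimal}
A finite \'etale cover of $Z$ is a product of an abelian variety and IHS manifolds. Every object of $\mathscr{C}$ is of abelian type.
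\end{proposition}

\begin{proof}
By adjunction $K_Z$ is trivial. By the Beauville--Bogomolov theorem \cite{beau}, a finite \'etale cover $\widetilde{Z}$ is a product of an abelian variety, IHS manifolds, and Calabi--Yau manifolds without holomorphic 1-forms or 2-forms. Lemma \ref{lem:residue} expresses a volume form on $\widetilde{Z}$ as a polynomial in holomorphic 1-forms and 2-forms, so there are no factors of the last kind. The second cohomology of a projective IHS manifold is of abelian type by the classical Kuga--Satake construction \cite{del-k3}. The second claim now follows from the K\"unneth formula, since $\HH^*(Z)$ injects into $\HH^*(\widetilde{Z})$.
\end{proof}

\begin{proposition}\label{prop:open}
The Hodge structure $M(U)$ is of abelian type, and the map
\[
\MT(M(U)\oplus\HH^1(Z)\oplus\HH^2(Z))\longrightarrow\MT(\HH^1(Z)\oplus\HH^2(Z))
\]
is an isogeny. If $(X,Y)$ has a log symplectic form of pure weight $1$, then $M(U)$ belongs to $\mathscr{C}$.
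\end{proposition}

\begin{proof}
Choose a Hodge substructure $V$ with $M(U)^2=V\oplus\ker r$. Since $r$ is injective on $V$, it belongs to $\mathscr{C}$. Let $\sigma$ be a log symplectic form and let $\sigma'$ be its component in $V_\CC$. Then $P\sigma'=2\sigma'$, so $\sigma'$ is a logarithmic 2-form. As $r(\sigma')=r(\sigma)$, it is log symplectic by Lemma \ref{lem:residue}. By Proposition \ref{prop:second}, the results of Section \ref{sect:formal} apply to $M(U)$, $V$ and $\sigma'$.

Theorem \ref{thm:ks} and Proposition \ref{prop:minimal} show that $M(U)$ is of abelian type. The kernel of the displayed map acts faithfully on $M(U)$ and trivially on $V$ and $\QQ(1)$, so it is finite by Theorem \ref{thm:isogeny}. If $\sigma$ has type $(2,1)$ then so does $\sigma'$, and Theorem \ref{thm:formal-wt1} gives the last claim.
\end{proof}

\subsection{Torus bundles over strata}

A stratum need not be log symplectic; its dimension may be odd. We get around this by restoring the normal directions. Let $S$ be a connected component of $Y_I$, and let $S^\circ$ be the complement in $S$ of the divisors $Y_j$ with $j\notin I$. For $i\in I$ let $N_i=\mathscr{O}_X(Y_i)|_S$. Let
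\[
\rho:X_S\longrightarrow S
\]
be the fiber product of the $\PP^1$-bundles which compactify the $N_i$. Let $Y_S$ be the union of $\rho^{-1}(S\setminus S^\circ)$ and the divisors given by the zero and infinity sections. Then $Y_S$ has simple normal crossings, and $U_S=X_S\setminus Y_S$ is a $\Gm^{|I|}$-bundle over $S^\circ$. For $S=X$ we recover $(X,Y)$.

\begin{lemma}\label{lem:bundle}
A log symplectic form $\sigma$ on $(X,Y)$ induces a log symplectic form $\sigma_S$ on $(X_S,Y_S)$. If we identify $S$ with the intersection of the zero sections, then any minimal stratum $Z'\subseteq S$ of $(X,Y)$ is a minimal stratum of $(X_S,Y_S)$, and $\sigma$ and $\sigma_S$ have the same double residues along $Z'$.
\end{lemma}

\begin{proof}
A local equation $x_i$ of $Y_i$ determines a fiber coordinate $t_i$ on $N_i$. Replacing $x_i$ by $ux_i$ for a unit $u$ replaces $t_i$ by $(u|_S)t_i$. Hence there is a well-defined isomorphism
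\[
\rho^*\big(\Omega_X^1(\log Y)|_S\big)\cong\Omega^1_{X_S}(\log Y_S)
\]
which sends $d\log x_i$ to $d\log t_i$ for $i\in I$, sends $d\log x_j$ to $d\log(x_j|_S)$ for $j\notin I$, and sends $dg$ to $d(g|_S)$ for a holomorphic function $g$. We let $\sigma_S$ be the image of $\rho^*(\sigma|_S)$. It is nondegenerate because $\sigma$ is, and the remaining claims can be read off from the construction.
\end{proof}

\begin{lemma}\label{lem:gysin}
For every stratum $S$, the Hodge structures $\HH^*(S)$ and $\Gr^W\HH^*(S^\circ)$ belong to the category $\langle\oplus_{S'}M(U_{S'})\rangle$, where $S'$ runs over all strata.
\end{lemma}

\begin{proof}
For a $\Gm$-bundle $T\rightarrow T'$ over a smooth variety, the Gysin sequence
\[
\HH^{m-2}(T')(-1)\longrightarrow\HH^m(T')\longrightarrow\HH^m(T)
\]
remains exact after applying $\Gr^W$. Since polarizable Hodge structures are semisimple, induction on $m$ shows that $\Gr^W\HH^*(T')$ lies in $\langle\Gr^W\HH^*(T)\rangle$. Applying this $|I|$ times, we see that $\Gr^W\HH^*(S^\circ)$ lies in $\langle M(U_S)\rangle$. By Poincar\'e duality the same is true of $\Gr^W\HH_c^*(S^\circ)$. Finally, $S$ is the disjoint union of the varieties $S'^\circ$ for $S'\subseteq S$. The long exact sequences in compactly supported cohomology, and semisimplicity again, give the claim for $\HH^*(S)$.
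\end{proof}

We can now prove the main theorem. As in the introduction, let $\mathscr{H}=M(U)\oplus\bigoplus_S\HH^*(S)$.

\begin{theorem}\label{thm:main}
The Hodge structure $\mathscr{H}$ is of abelian type, and $\MT(\mathscr{H})\rightarrow\MT(\HH^1(Z)\oplus\HH^2(Z))$ is an isogeny.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bundle}, each $(X_S,Y_S)$ is an snc log symplectic pair with the same category $\mathscr{C}$ as $(X,Y)$. Let
\[
\mathscr{H}'=\HH^1(Z)\oplus\HH^2(Z)\oplus\bigoplus_SM(U_S).
\]
By Propositions \ref{prop:minimal} and \ref{prop:open}, $\mathscr{H}'$ is of abelian type. The kernel of $\MT(\mathscr{H}')\rightarrow\MT(\HH^1(Z)\oplus\HH^2(Z))$ acts on each $M(U_S)$ through a finite group, so it is finite. By Lemma \ref{lem:gysin}, $\mathscr{H}$ belongs to $\langle\mathscr{H}'\rangle$. Thus $\mathscr{H}$ is of abelian type, and this isogeny factors through a surjection onto $\MT(\mathscr{H})$.
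\end{proof}

\subsection{Log symplectic pairs of pure weight}

We now specialize to the two cases studied in \cite{har}.

\begin{theorem}\label{thm:wt2}
A log symplectic form $\sigma$ has pure weight $2$ if and only if $Z$ is a point. If this holds, then $\mathscr{H}$ is Tate, and the mixed Hodge structure $\HH^*(U)$ belongs to $\langle\HH^2(U)\rangle$.
\end{theorem}

\begin{proof}
If $\sigma$ has pure weight 2, then only the terms $b_{ij}\varepsilon_i\varepsilon_j$ appear in (\ref{eq:pf}). So $k=2d$ and $Z$ is a point.

Conversely, assume that $Z$ is a point. By Theorem \ref{thm:main}, $\MT(\mathscr{H})$ is one dimensional and $t$ is injective on its Lie algebra. Since $t(P)=t(Q)$, we have $P=Q$ on $\mathscr{H}_\CC$, which means that $\mathscr{H}$ is Tate. In particular $F^2\HH^2(U;\CC)=I^{2,2}$, so $\sigma$ has pure weight 2. The reductive quotient of $\MT(\HH^*(U))$ is now identified with $\Gm$ by $t$. So the finite kernel in Corollary \ref{cor:mixed} lies in the unipotent radical, and is therefore trivial.
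\end{proof}

\begin{corollary}
Assume that $\sigma$ has pure weight $2$. Then $\HH^*(U)$ splits over $\QQ$ if and only if $\HH^2(U)$ does. If $m\geq2$, then any extension of $\QQ(a)$ by $\QQ(a+m)$ which occurs as a subquotient of $\HH^*(U)$ is split.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{thm:wt2}. The only weights of $\HH^2(U)$ are 2 and 4, so the Lie algebra of the unipotent radical of $\MT(\HH^2(U))$ is pure of weight $-2$. It acts trivially on any representation with just two weights which differ by $2m\geq4$.
\end{proof}

Informally, the extension data in $\HH^*(U)$ come from logarithms and never from higher zeta values. Lam and Speyer \cite{ls} proved splitting over $\QQ$ for a large class of cluster varieties by a different method.

\begin{theorem}\label{thm:wt1}
Assume that $\sigma$ has pure weight $1$. Then $Z$ is an abelian variety of dimension $d$, and the residues $\eta_1,\dots,\eta_d$ of $\sigma$ form a basis of $\HH^0(Z,\Omega_Z^1)$. The Hodge structure $\mathscr{H}$ belongs to $\langle\HH^1(Z)\rangle$, and the mixed Hodge structure $\HH^*(U)$ belongs to $\langle\HH^2(U)\rangle$.
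\end{theorem}

\begin{proof}
Only the terms $\eta_i\varepsilon_i$ appear in (\ref{eq:pf}). So $k=d$ and $\eta_1\wedge\dots\wedge\eta_d\neq0$. This form vanishes nowhere, since $K_Z$ is trivial. Thus the $\eta_i$ trivialize $\Omega^1_Z$, and $Z$ is an abelian variety. In particular, $\mathscr{C}=\langle\HH^1(Z)\rangle$.

Let $S$ be a stratum and let $Z'\subseteq S$ be minimal. All double residues of $\sigma$ vanish, so those of $\sigma_S$ along $Z'$ vanish too. As $k=d$, the coefficient in Lemma \ref{lem:residue} for $\sigma_S$ involves only its component of type $(2,1)$. This component is therefore a log symplectic form of pure weight 1 on $(X_S,Y_S)$. By Proposition \ref{prop:open}, $M(U_S)$ belongs to $\mathscr{C}$. By Lemma \ref{lem:gysin}, so does $\mathscr{H}$.

Finally, Theorem \ref{thm:formal-wt1} with $V=M(U)^2$ shows that the isogeny of Corollary \ref{cor:mixed} is an isomorphism on reductive quotients. Its kernel is then finite and unipotent, hence trivial.
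\end{proof}

\section{Examples}\label{sect:examples}

The first two examples show that the conclusions of Theorem \ref{thm:intro-main} cannot be improved in general.

\begin{example}
Let $A$ be an abelian variety of dimension $d$ with a basis $\eta_1,\dots,\eta_d$ of holomorphic 1-forms. On $X=A\times(\PP^1)^d$, the form $\sum_i\eta_i\wedge d\log z_i$ is log symplectic of pure weight 1, and the minimal strata are copies of $A$. So the tensor category generated by the cohomology of all snc log symplectic manifolds $X$ is exactly the category of Hodge structures of abelian type.
\end{example}

\begin{example}\label{ex:kummer}
Let $X$ be a generalized Kummer fourfold and let $Y=\emptyset$, so that $Z=X$. Then $\HH^1(Z)=0$, and all objects of $\mathscr{C}$ have even weights. Since $\HH^3(X)\neq0$, the isogeny of Theorem \ref{thm:main} is not an isomorphism.
\end{example}

Next we check that both the logarithmic poles and the 2-form are needed.

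\begin{example}
For any smooth projective variety $B$, the cotangent bundle $T^*B$ is symplectic and has the same cohomology as $B$. Thus a symplectic form with unrestricted poles at infinity places no condition on Hodge structures.
\end{example}

\begin{example}
Let $B$ be a very general quintic threefold in a coordinate hyperplane of $\PP^5$. Blow up $B$, take the proper transform of the toric boundary, and take the product with $(\PP^1,\{0,\infty\})$. The result is an snc pair $(X,Y)$ of dimension six, with $K_X+Y$ trivial and with points as minimal strata. However, $\HH^5(X)$ contains $\HH^3(B)(-1)$, which is not of abelian type. So Theorem \ref{thm:main} fails for log Calabi--Yau pairs.
\end{example}

\section{Degenerations of holomorphic symplectic manifolds}\label{sect:degen}

Let $\pi:\mathscr{X}\rightarrow\Delta$ be a projective semistable degeneration of IHS manifolds of dimension $2d$, with central fiber $X_0$, and let $\sigma$ be a section of $\Omega^2_{\mathscr{X}/\Delta}(\log X_0)$. Following Nagai \cite{nag} and Harder, a component $W$ of $X_0$ is {\em good} if $\sigma^d$ vanishes nowhere on $W$, and the degeneration is good if all components are. Let $\partial W$ be the intersection of $W$ with the other components.

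The degeneration has type II or III when the logarithm of monodromy on $\HH^2$ is nonzero, according to whether its square is zero or not. The space $F^2$ of the limit mixed Hodge structure $\HH^2(X_\infty)$ is a line. It equals $I^{2,2}$ in type III and $I^{2,1}$ in type II. In type II we have $\Gr_3^W\HH^2(X_\infty)\cong\HH^1(E)(-1)$ for an elliptic curve $E$, which is unique up to isogeny.

\begin{theorem}\label{thm:degen}
Let $W$ be a good component of $X_0$, and let $S$ be a stratum of $(W,\partial W)$.
\begin{enumerate}
\item In type III, $\HH^*(S)$ is Tate.
\item In type II, the minimal strata of $(W,\partial W)$ are isogenous to $E^d$, and $\HH^*(S)$ belongs to $\langle\HH^1(E)\rangle$. If $E$ does not have complex multiplication, then each $\HH^m(S)$ is a direct sum of Tate twists of symmetric powers of $\HH^1(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorems 5.17 and A.1]{har}, the form $\sigma$ induces a log symplectic form $\sigma_W$ on $(W,\partial W)$, and there is a morphism of mixed Hodge structures $\HH^2(X_\infty)\rightarrow\HH^2(W\setminus\partial W)$ taking the class of $\sigma$ to that of $\sigma_W$. So $\sigma_W$ has pure weight 2 in type III, and (1) follows from Theorem \ref{thm:wt2}.

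In type II, $\sigma_W$ has pure weight 1. Let $Z$ be a minimal stratum. Composing the induced morphism on $\Gr_3^W$ with $r$, we get $d$ morphisms of Hodge structures $\HH^1(E)\rightarrow\HH^1(Z)$ which send a generator of $\HH^{1,0}(E)$ to $\eta_1,\dots,\eta_d$. By Theorem \ref{thm:wt1}, $Z$ is an abelian variety and these forms are a basis of $\HH^{1,0}(Z)$. Hence $\HH^1(Z)\cong\HH^1(E)^{\oplus d}$, so $Z$ is isogenous to $E^d$. The same theorem shows that $\HH^*(S)$ belongs to $\langle\HH^1(E)\rangle$. If $E$ has no complex multiplication then $\MT(\HH^1(E))=\mathrm{GL}_2$, whose irreducible representations are the Tate twists of symmetric powers of $\HH^1(E)$.
\end{proof}

\end{document}
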